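\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\SIZE}{\mathsf{SIZE}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\IB}{I_{\mathrm B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\mathcal{O}}

\title{Streaming Bin Packing in Optimal Space,\\
and an Approximation Scheme for Vector Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cormode and Vesel\'y gave a one-pass asymptotic $(1+\eps)$-approximation of the
optimum of \textsc{Bin Packing} that uses
$\O(\frac1\eps\log\frac1\eps\log\OPT)$ words of memory.
We reduce the memory to $\O(\frac1\eps\log(2+\eps\OPT))$ words, which matches
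their lower bound for deterministic comparison-based algorithms.
If the $N$ item sizes are multiples of $1/U$, then $\O(\frac1\eps)$ words suffice.
For $N,U\ge\eps^{-2}$, this settles the deterministic space complexity at
$\Theta(\frac1\eps\log(NU))$ bits, with no restriction on the algorithm.

For \textsc{Vector Scheduling} on $m$ machines in $d$ dimensions, we give a
randomized summary of size $\widetilde{\O}(d^2m/\eps^2)$ that preserves the
optimum up to a factor of $1+\eps$. The previous factor for summaries of this
size was $2-\frac1m+\eps$.
\end{abstract}

\section{Introduction}

How much must one remember about a long list of items in order to estimate the
number of bins they need? Cormode and Vesel\'y~\cite{CV} related this question
to quantile summaries in both directions. An estimator with ratio $1+\eps$
yields a summary that answers rank queries with precision $\O(\eps)$.
Conversely, $\log\frac1\eps$ such summaries, one for each scale of item sizes,
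yield an estimator. The two reductions are a factor of $\log\frac1\eps$ apart,
whichever quantile summary is used.

We close this gap. We show that, for items of a small scale, full precision is
needed only at those points that have few items just below them. We then design
summaries that concentrate their precision on such points. Their sizes decrease
geometrically from one scale to the next.

\subsection{Problems and Streaming Model}

\paragraph{Bin Packing.}
An instance is a list of $N$ sizes from $(0,1]$. Its optimum $\OPT$ is the least
number of unit bins that can hold all the items.

\paragraph{Scheduling.}
An instance of \textsc{Vector Scheduling} is a list of jobs in
$\mathbb{R}^d_{\ge0}$, to be assigned to $m\ge2$ identical machines. Here $\OPT$
is the least possible makespan, that is, the least possible maximum load over
machines and dimensions.

\paragraph{Streaming Model.}
We use the model of~\cite{CV}. The input is read once, in an arbitrary order,
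and its length is not known in advance. A word of memory holds an input number,
a linear combination of input numbers, or an integer with $\O(\log(N/\eps))$
bits. Only the memory used during the pass is counted; the final computation of
the estimate is unrestricted. Logarithms are binary.

\subsection{Our Results}

\paragraph{Bin packing.}
Our main result is proved in Section~\ref{sec:bp}.

\begin{theorem}\label{thm:bp}
Let $0<\eps\le\frac14$. A number $\ALG$ with
$\OPT\le\ALG\le(1+\eps)\OPT+\O(\log\frac1\eps)$ can be computed in one pass
\begin{enumerate}[nosep,label=(\alph*)]
\item deterministically, with $\O(\frac1\eps\log(2+\eps\OPT))$ words, accessing
sizes above $\eps$ during the pass only by comparisons with each other and with
fixed constants;
\item deterministically, with $\O(\frac1\eps)$ words of $\O(\log(NU/\eps))$ bits,
if all sizes are multiples of $1/U$ for a known integer $U$;
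\item with probability at least $1-\delta$, with
$\O(\frac1\eps\log\log\frac1{\eps\delta})$ words.
\end{enumerate}
\end{theorem}

The corresponding bounds in~\cite{CV} are $\O(\frac1\eps\log\frac1\eps)$ times
$\log\OPT$, $\log U$, and $\log\log(\frac1\delta\log\frac1\eps)$, respectively.
Using the later summary of Gupta, Singhal, and Wu~\cite{GSW} in that framework
gives $\O(\frac1\eps\log\frac1\eps)$ words in setting~(b). We know of no other
improvement. Part~(a) meets the comparison-based lower bound of~\cite{CV,CVlb}.
Part~(b) is optimal among all deterministic algorithms
(Section~\ref{sec:lb}). Part~(c) equals the bound of~\cite{KLL} for a single
summary of all quantiles; we do not claim that it is optimal.

\paragraph{Scheduling.}
In Section~\ref{sec:vs} we prove the following.

\begin{theorem}\label{thm:vs}
For $0<\eps\le\frac12$, there is a randomized one-pass algorithm for
\textsc{Vector Scheduling} that uses $\O(\eps^{-2}d^2m\log^4\frac{dm}\eps)$ words
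and, with probability at least $\frac9{10}$, outputs an instance whose optimum
is within a factor of $1+\eps$ of $\OPT$.
\end{theorem}

\section{Related Work}

\subsection{Bin Packing}

\paragraph{Offline approximation algorithms.}
The separate treatment of small items is due to Fernandez de la Vega and
Lueker~\cite{FL}, and grouping by scale is due to Karmarkar and Karp~\cite{KK}.
The analysis in~\cite{CV} follows these papers in rounding sizes up. We compare
instances through the dual of the configuration LP instead, using superadditive
dual feasible functions (see~\cite{FS}). One step applies a sumset inequality
to a sublevel set of a subadditive function. Basu, Conforti, Di Summa, and
Zambelli~\cite{BCDZ} used this device in the theory of cutting planes.

\paragraph{Quantile summaries.}
Greenwald and Khanna~\cite{GK} estimate all ranks among $n$ numbers within
$\eps n$ using $\O(\frac1\eps\log\eps n)$ words; see~\cite{GSWY} for a simplified
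version. We take from them the idea that an entry may absorb a number of items
proportional to its age. For bounded universes we build on
q-digest~\cite{SBAS}, on its version with non-uniform capacities~\cite{CKMS},
and on the batching and compact encoding of~\cite{GSW}. Our randomized summary
uses the compactors of Karnin, Lang, and Liberty~\cite{KLL}.
Relative-error summaries also have non-uniform precision, but the best
deterministic comparison-based one needs $\O(\frac1\eps\log^3\eps n)$ words
(see~\cite{DV}), which is too much for our purpose.

\subsection{Scheduling}

Two deterministic summaries are given in~\cite{CV}. One adapts the rounding of
Bansal et al.~\cite{BOVZ}; it has ratio $1+\eps$ and size exponential in $d$.
The other merges small jobs into containers; it has ratio $2-\frac1m+\eps$ and
size $\O(\eps^{-2}d^2m\log\frac d\eps)$, and an example shows that this approach
cannot beat $2-\frac1m$. We use importance sampling, as in coreset
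constructions~\cite{FLa}, implemented with priorities~\cite{DLT}. The analysis
combines Maurey's empirical method with chaining, as in~\cite{RV}.

\section{Bin Packing}\label{sec:bp}

\paragraph{Notation.}
We assume that $\eps$ is a sufficiently small power of $\frac12$ and prove ratio
$1+\O(\eps)$; rescaling $\eps$ then gives Theorem~\ref{thm:bp}.
We write $\SIZE(Q)$ for the sum of a multiset $Q$, and $g(Q)=\sum_{x\in Q}g(x)$
for a function $g$. A \emph{configuration} of an instance $I$ is a multiset of
sizes occurring in $I$, with arbitrary multiplicities and sum at most $1$.
Let $\LP(I)$ be the least total weight of a fractional cover of the items by
configurations. Then $\SIZE(I)\le\LP(I)\le\OPT(I)$.

An item is \emph{big} if its size exceeds $\eps$, and $\IB$ consists of the big
items. For $0\le j<\log\frac1\eps$, \emph{class} $j$ contains the items of size
in $(2^{-j-1},2^{-j}]$. Multiplying these sizes by $2^j$ gives a stream $A_j$ of
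$n_j$ numbers from $(\frac12,1]$. The parameters of class $j$ are
\[
k=2^{\lfloor j/20\rfloor},\qquad K=k^5\le2^{j/4},\qquad
M=\frac1{\eps K^2},\qquad b=\frac1{\eps k}.
\]
All four are powers of two, and $2\le M\le b/k$. We omit the index $j$ when the
class is fixed.

\paragraph{Overview.}
We summarize each class in about $b$ words, up to logarithmic factors. In this
space, a rank error of $\eps n_j$ cannot be guaranteed everywhere. We first
specify where a larger error is allowed, and prove that such errors hardly
change $\LP$ if the sum of each class is preserved.
Section~\ref{sec:stream} then constructs the summaries.

\paragraph{Input summary properties.}
The \emph{grid points} $0,\frac1M,\dots,1$ divide $(0,1]$ into $M$ \emph{cells},
each closed on the right. Let $\hat x$ be the right end of the cell containing
$x$. For a multiset $A$ of numbers from $(\frac12,1]$ and for $x\in(0,1]$, define
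the \emph{rank} and the \emph{density} at $x$ by
\[
R_A(x)=|A\cap(0,x)|,\qquad
D_A(x)=\min_{\text{grid points }y<x}\ \frac{|A\cap(y,x)|}{\hat x-y}.
\]
The density has the following properties.
\begin{enumerate}[nosep,label=(D\arabic*)]
\item\label{d1} We have $D_A\le2|A|$ and $D_{A\uplus B}\ge D_A+D_B$. Within a
cell, $D_A$ is non-decreasing and left-continuous. Moving an element of $A$
upwards within its cell does not increase $D_A$.
\item\label{d2} If $|R_A-R_B|\le e$ everywhere, then $|D_A-D_B|\le2Me$ everywhere.
\item\label{d3} In some of the cells $c$, choose a point $x_c\in c$ with
$D_A(x_c)\le\lambda$. Then $\sum_c|A\cap c\cap(0,x_c)|\le\lambda$.
\end{enumerate}
The first two follow directly from the definition. For~\ref{d3}, take the
rightmost $x_c$ and a grid point $y$ attaining its density. The cells in
$(y,\hat x_c]$ contribute at most $\lambda(\hat x_c-y)$ to the sum. Repeat this
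to the left of $y$. The resulting intervals are disjoint, so their lengths add
up to at most $1$.

We say that $B$ is \emph{$C$-close} to $A$ if $|A|=|B|=n$ and
\begin{equation}\label{eq:close}
|R_A(x)-R_B(x)|\le C\eps\,\bigl(n+K\cdot D_A(x)\bigr)
\qquad\text{for all }x\in(0,1].
\end{equation}
We say \emph{close} if $C$ is an absolute constant. The error
in~\eqref{eq:close} is at most $3C\eps Kn$, so $|D_A-D_B|\le6Cn/K$ by~\ref{d2}.
Hence closeness is symmetric and transitive, up to a change of the constant.

\begin{lemma}\label{lem:summary}
Given a stream $A$ of $n$ numbers from $(\frac12,1]$, with $n$ unknown, one can
compute a description of a multiset close to $A$
\begin{enumerate}[nosep,label=(\alph*)]
\item deterministically and by comparisons, with $\O(b\log(2+n/b))$ words;
\item deterministically, with $\O(b\log2k)$ words of $\O(\log(nU/\eps))$ bits,
if the numbers come from a known set $X$ with $|X|\le U$;
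\item with probability at least $1-\eps\delta$, with
$\O(b\,(\log k+\log\log\frac1{\eps\delta}))$ words.
\end{enumerate}
\end{lemma}

We postpone the proof to Section~\ref{sec:stream}.

\paragraph{Estimating the number of bins from the summary.}
We use two known results.

\begin{fact}[Hoberg and Rothvo{\ss}~\cite{HR}]\label{f:hr}
Every instance satisfies $\OPT(I)\le\LP(I)+\O(\log(2+\LP(I)))$.
\end{fact}

\begin{fact}[Raikov; see Kneser~\cite{Kneser}]\label{f:sum}
Non-empty compact subsets $Y,Y'$ of a circle group with uniform probability
measure $\mu$ satisfy $\mu(Y+Y')\ge\min\{1,\mu(Y)+\mu(Y')\}$.
\end{fact}

\begin{lemma}\label{lem:stable}
Let $I$ and $I'$ be instances of big items, with scaled classes $A_j$ and $A'_j$.
Suppose that for every $j$, the multiset $A'_j$ is $C$-close to $A_j$ and
$|\SIZE(A_j)-\SIZE(A'_j)|\le\eps n_j$. Then
$(1-\O(\eps))\LP(I)\le(1+\O(\eps))\LP(I')$, with constants depending only on $C$.
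\end{lemma}

\begin{proof}
We turn an optimal dual solution for $I$ into an almost feasible dual solution
for $I'$ of almost the same value.

\emph{Step 1: Prices.}
Fix an optimal fractional cover of $I$, and call the configurations of positive
weight \emph{used}. Let $\pi\ge0$ be optimal dual prices on the sizes in $I$.
Thus $\pi(I)=\LP(I)$, and $\pi(Q)\le1$ for every configuration $Q$, with equality
if $Q$ is used. For $t\ge0$, let $f(t)$ be the maximum of $\pi(Q)$ over multisets
$Q$ of sizes from $I$ with $\SIZE(Q)\le t$. This is a non-decreasing,
superadditive, right-continuous step function that vanishes near $0$. We have
$f(I)\ge\LP(I)$ and $f(1)\le1$, and so $f(t)\le1/\lfloor1/t\rfloor\le2t$ on
$(0,1]$. If $P$ is contained in a used configuration $Q$, then
\begin{equation}\label{eq:tight}
f(\SIZE(P))\le1-\pi(Q\setminus P)=\pi(P)\le f(P)\le f(\SIZE(P)),
\end{equation}
so equality holds throughout.

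\emph{Step 2: The deviation from linear prices.}
Fix a non-empty class $j$, and write $A$, $A'$, $n$ for $A_j$, $A'_j$, $n_j$.
Let $\rho\le2$ be the maximum of $2^jf(2^{-j}t)/t$ over $t\in(0,1]$, attained at
$t=a$. For $t\ge0$, put
\[
\varphi(t)=\rho t-2^jf(2^{-j}t).
\]
Then $\varphi$ is subadditive, $\varphi(0)=\varphi(a)=0$, and $\varphi\ge0$ on
$[0,1]$. It has slope $\rho$, apart from downward jumps. Subtracting multiples
of $a$ shows that $\varphi\le2$ everywhere. Define
\[
w=\sup_{t\ge K}\varphi(t),\qquad \eta=\max\Bigl\{\frac w{4K},\frac4M\Bigr\}.
\]
A used configuration cannot contain $4K$ items of class $j$ whose scaled sizes
have $\varphi>\eta$. Indeed, their scaled sum $t$ would exceed $K$, and
\eqref{eq:tight} would give $\varphi(t)>4K\eta\ge w$. Therefore
\begin{equation}\label{eq:few}
|\{x\in A:\varphi(x)>\eta\}|\le4K\cdot\LP(I).
\end{equation}
On $[0,1]$, write $\varphi=\varphi_1+\varphi_2$ with
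$\varphi_1=\min\{\varphi,2\eta\}$. Integration by parts gives
\begin{equation}\label{eq:parts}
|\varphi_i(A)-\varphi_i(A')|\le\int_{(0,1]}|R_A(x)-R_{A'}(x)|\;|d\varphi_i|(x)
\qquad(i=1,2).
\end{equation}
Each $\varphi_i$ is non-negative, has slope at most $2$, and jumps only downwards.
So if $\varphi_i(p)=0$, its total variation on $(p,p+r]$ is at most twice its
increase there, and hence at most $4r$.

\emph{Step 3: Large deviations.}
Let $J$ be a maximal interval of $[0,1]$ on which $\varphi>\eta$, let $p$ and $q$
be its endpoints, and let $n_J=|A\cap J|$. Since $\varphi(p)\le\eta$ and
$\eta\ge4/M$, the function $\varphi_2$ vanishes on $[p,p+2/M]$. Thus $d\varphi_2$
is supported on the intervals $[p+2/M,q]$. For $x$ in such an interval, let $y$
be the first grid point with $y\ge p$. Then $(y,x)\subseteq J$ and
$x-y\ge(x-p)/2$, so $D_A(x)\le2n_J/(x-p)$.

It follows that $D_A(x)\le n/K$ unless $x-p<2Kn_J/n$. By~\eqref{eq:few}, the
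exceptional points carry variation at most $\sum_J8Kn_J/n\le32K^2\LP(I)/n$. The
rank error is at most $3C\eps Kn$ on these points and at most $2C\eps n$ on the
rest of the support. By~\eqref{eq:parts},
\begin{equation}\label{eq:two}
|\varphi_2(A)-\varphi_2(A')|=\O\bigl(\eps n+\eps K^3\LP(I)\bigr).
\end{equation}

\emph{Step 4: Small deviations.}
Call the class \emph{rough} if $\eta>4/M$, so that $w=4K\eta>0$. We claim that in
a rough class, the set $\{t\in[0,1]:\varphi(t)<2\eta\}$ has measure at most $2/K$.
Otherwise it has a compact subset $Y$ of measure more than $2/K$. As
$a\lceil1/a\rceil\le2$, the image of $Y$ in $\mathbb{R}/a\mathbb{Z}$ has
normalized measure more than $1/K$. By Fact~\ref{f:sum}, the $K$-fold sumset of
this image has full measure. Being compact, it is the whole circle. So every
$t\ge K$ is a sum of $K$ elements of $Y$ and an integer multiple of $a$. This
multiple is non-negative because $Y\subseteq[0,1]$. Subadditivity now gives
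$\varphi(t)\le2K\eta=w/2$ for all $t\ge K$, contrary to the definition of $w$.

The function $\varphi_1$ increases only where $\varphi<2\eta$. So in a rough class
its variation is at most $8/K$, and \eqref{eq:parts} yields
\begin{equation}\label{eq:one}
|\varphi_1(A)-\varphi_1(A')|\le24C\eps n.
\end{equation}

\emph{Step 5: New prices.}
Define $g$ on the sizes of class $j$ as follows. If the class is rough, let
$g=f$. Otherwise, let
\[
g(x)=f(x)+2^{-j}\varphi_1(2^jx)=\rho x-2^{-j}\varphi_2(2^jx).
\]
In both cases $g\ge f\ge0$. By \eqref{eq:two}, \eqref{eq:one}, and the assumption
on the sums,
\[
|g(I)-g(I')|\le\sum_j2^{-j}\cdot\O\bigl(\eps n_j+\eps K_j^3\LP(I)\bigr)
=\O(\eps)\LP(I),
\]
because $\sum_j2^{-j}n_j\le2\SIZE(I)$ and $2^{-j}K_j^3\le2^{-j/4}$. Hence
$g(I')\ge(1-\O(\eps))\LP(I)$.

It remains to check feasibility. Let $Q$ be any multiset of sizes of class $j$,
with sum $t$. We claim that $g(Q)\le f(t)+16\eps2^{-j}K^3$. For a rough class
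this follows from superadditivity. For any other class, $4K\eta=16\eps K^3$.
If $|Q|<2K$, the claim follows from $\varphi_1\le2\eta$. If $|Q|\ge2K$, then
$2^jt\ge K$, and so
\[
g(Q)\le\rho t=f(t)+2^{-j}\varphi(2^jt)\le f(t)+2^{-j}w\le f(t)+2^{-j}\cdot4K\eta.
\]
Summing over the classes, every configuration of $I'$ has $g$-value at most
$f(1)+\O(\eps)\le1+\O(\eps)$. Therefore $g(I')\le(1+\O(\eps))\LP(I')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
We add up the sizes that are not big. For each class, we compute a multiset
$B_j$ by Lemma~\ref{lem:summary}, and we keep the integer
$S_j=\sum_{x\in A_j}\lceil x/\eps\rceil$. Updating $S_j$ needs only comparisons
with fixed constants. Since $n_j\le2^{j+1}\OPT$, we have
$\log(2+n_j/b_j)=\O(j+\log(2+\eps\OPT))$. All three space bounds now follow from
$\sum_j(j+1)b_j=\O(\frac1\eps)$. In~(c), the probability that some class fails
is at most $\delta$.

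After the pass, we choose a multiset $A'_j$ that is $C'$-close to $B_j$ and has
sum in $[\eps S_j-\eps n_j,\eps S_j]$, where $C'$ is a large enough constant.
This amounts to solving a system of linear inequalities, since closeness to
$B_j$ confines each order statistic to an interval. By the symmetry of
closeness, $A_j$ is a solution, so one exists. Let $I'$ be the instance with
scaled classes $A'_j$. Lemma~\ref{lem:stable} applies in both directions and
gives $\LP(I')=(1\pm\O(\eps))\LP(\IB)$.

Fact~\ref{f:hr} implies $\OPT(\IB)\le(1+\eps)\LP(\IB)+\O(\log\frac1\eps)$. Adding
the remaining items greedily shows that
$\OPT(I)\le\max\{\OPT(\IB),\SIZE(I)/(1-\eps)+1\}$. The stored sums provide a
number $S$ with $\SIZE(I)\le S\le(1+2\eps)\SIZE(I)$. For a large enough constant
$c$, the value
\[
\ALG=\max\bigl\{(1+c\eps)\LP(I')+c\log\tfrac1\eps,\ S/(1-\eps)+1\bigr\}
\]
thus lies between $\OPT(I)$ and $(1+\O(\eps))\OPT(I)+\O(\log\frac1\eps)$.
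\end{proof}

\subsection{Processing the Stream}\label{sec:stream}

We now prove the three parts of Lemma~\ref{lem:summary}.

\subsubsection{Comparison-Based Summary}\label{sec:tree}

\paragraph{Algorithm description.}
The $t$-th item arrives at time $t$. We maintain a forest whose roots are the
cells. Each node is a non-empty interval, and an inner node is partitioned by
its two or three children. Each item seen so far is \emph{held} by a node that
contains it. An inner node $v$ has a \emph{stamp} $\tau_v$, and its \emph{age} at
time $t$ is $t-\tau_v$. We store only how many items each node holds. An inner
node $v$ counts the items that arrived after $\tau_v$ separately.

To insert an item $x$ at time $t$, find the leaf containing $x$. Unless this leaf
is $\{x\}$, give it stamp $t-1$ and split it into $\{x\}$ and the parts below and
above $x$. The item is held by $\{x\}$. Here and below, empty parts are omitted.

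There are two kinds of \emph{contraction} at an inner node $v$.
\begin{itemize}[nosep]
\item A \emph{collapse} turns $v$ into a new leaf, which holds all items of its
former subtree.
\item A \emph{shortcut} takes an inner child $u$ of $v$ and an inner child $v'$
of $u$. The children of $v$ become $v'$, with its subtree, and two new leaves,
namely the parts of $v$ below and above $v'$. The items of $u$ move to $v$. The
items of any other deleted node move to the new leaf containing that node.
\end{itemize}
Stamps are distinct and increase towards the leaves. All operations preserve
the following invariant: for an inner node $v$, items held by proper ancestors
of $v$ arrived by time $\tau_v$, and items held by proper descendants of $v$
arrived later. The \emph{load} of a new leaf $z$ is the number of items that
arrived after $\tau_v$ and are held by $z$ or $v$ after the contraction.

For a power of two $h$, let $W_h$ consist of the items that, for some inner node
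$v$ of age less than $2h$, are held in the subtree of $v$ and arrived after
$\tau_v$. They are among the last $2h$ items. Replace each of them by the
supremum of the node holding it, and call the result $\widehat W_h$. The
algorithm knows this multiset. A point $x$ is \emph{$h$-dense} if
$D_{\widehat W_h}(x)>h/k$.

A contraction at a node of age in $[h,2h)$ is \emph{admissible} if each of its
new leaves either has load at most $\eps h$, or has load at most $\eps kh$ and
consists of points that are currently $h$-dense. After each insertion, we perform
admissible contractions until none is left. This terminates, as each contraction
reduces the number of inner nodes. The output $B$ replaces every item by a fixed
point of the node holding it.

\paragraph{Accuracy.}
Fix $x$. Call a time step \emph{heavy} if it lies in an interval of steps whose
items $W$ satisfy $D_W(x)>|W|/(2k)$. A minimal family of such intervals covering
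the heavy steps splits into two families of disjoint intervals. By~\ref{d1},
there are thus at most $4kD_A(x)$ heavy steps. Put
\[
E(\tau,\tau')=\eps(\tau'-\tau)+\eps k\cdot|\{\text{heavy steps in }(\tau,\tau']\}|.
\]
An item is \emph{uncertain} if the node holding it contains $x$ and is not a
single point. We prove the following by induction over the operations.
\begin{itemize}
\item[$(*)$] Let each of $\tau\le\tau'$ be $0$, the current time $t$, or the stamp
of an inner node containing $x$. Then at most $E(\tau,\tau')$ uncertain items
arrived during $(\tau,\tau']$.
\end{itemize}
An insertion creates no uncertain item, and the new stamp equals the previous
time. A contraction at $v$ changes the set of uncertain items only if $x$ lies in
a new leaf $z$. In that case, all stamps relevant to $(*)$ are at most $\tau_v$,
and the items that arrived by time $\tau_v$ do not move. By the invariant, the
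later uncertain items are counted in the load of $z$. As $E$ is additive, it
suffices to show that this load is at most $E(\tau_v,t)$. This is clear if the
load is at most $\eps h$. Otherwise $x$ was $h$-dense, so by~\ref{d1} the last
$\min\{2h,t\}$ steps are heavy. Then $E(\tau_v,t)\ge\eps kh$, as required.

Only uncertain items contribute to $|R_A(x)-R_B(x)|$. This error is therefore at
most $E(0,n)\le\eps(n+4k^2D_A(x))$, and $B$ is close to $A$.

\paragraph{Space.}
Suppose that no contraction is admissible. We show that the forest $F_h$ of inner
nodes with age in $[h,2h)$ has $\O(b)$ nodes.

Select the collapse at every leaf of $F_h$. The nodes with exactly one child in
$F_h$ form paths. Cut each maximal path into disjoint pairs $(v,u)$ of a parent
and its child, leaving at most one node over. For each pair, select the shortcut
to the child $v'$ of $u$ in $F_h$. If $F_h$ has $\lambda$ leaves, it has at most
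$\lambda$ branching nodes and at most $2\lambda$ such paths. So at least
$|F_h|/4$ contractions are selected. Their new leaves are pairwise disjoint
intervals, and loads from different contractions count disjoint subsets of $W_h$.

For each selected contraction, choose a new leaf $z$ that violates admissibility.
At most $2h/(\eps kh)=2b$ chosen leaves have load above $\eps kh$. Each of the
others has load above $\eps h$ and contains a point that is not $h$-dense. In
every cell $c$ that has such a point, let $x_c$ be the largest one; it exists
by~\ref{d1}. At most two of these leaves in cell $c$ have $\sup z\ge x_c$.

Consider a remaining leaf $z$, so that $\sup z<x_c$. Every item counted in its
load is currently held by a node with a point below $x_c$. Indeed, that node
either lies within $z$, or contains $v'$, which is adjacent to $z$. We bound the
number of items of $W_h$ held by nodes with a point below $x_c$.
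\begin{itemize}[nosep]
\item Nodes with supremum below $x_c$ hold at most $h/k$ of them over all cells,
by~\ref{d3} for $\widehat W_h$.
\item The other such nodes in $c$ share a point $x$ slightly below $x_c$. Their
items from $W_h$ are uncertain for $x$. These items arrived after the stamp of
the highest inner node that contains $x$ and has age less than $2h$. By $(*)$,
there are at most $4\eps kh$ of them.
\end{itemize}
Hence the number of selected contractions is at most
\[
2b+2M+\frac{h/k+4\eps khM}{\eps h}=\O(b).
\]
Fewer than $b$ inner nodes have age below $b$, and the others lie in
$\O(\log(2+n/b))$ forests $F_h$. This proves Lemma~\ref{lem:summary}(a). \qed

\subsubsection{Bounded Universe}

All multisets in this part consist of points of $X$. It suffices to
verify~\eqref{eq:close} for $x\in X$. Indeed, moving $x$ up to the next point of
$X$ preserves ranks and does not increase the density, and there is no error
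above $\max X$. Let $H$ be the least power of two with $H\ge1+\log U$, and put
$T=kH$ and $n_0=T/\eps$. We use the following result.

\begin{fact}[Gupta, Singhal, and Wu~\cite{GSW}]\label{f:gsw}
For every precision $\alpha$, a deterministic streaming summary with
$\O(\frac1\alpha\log(nU))$ bits estimates all ranks within $\alpha n$, where $n$ is
the number of items received from an ordered universe of size $U$.
\end{fact}

\paragraph{Streams of length $n_0$.}
For each cell, take a binary tree of height at most $H$ whose leaves are the
points of $X$ in the cell, in order. An item is held by its leaf or by an
ancestor of that leaf. Let $\widehat W$ be obtained by replacing each item with
the largest point under the node holding it. We \emph{mark} a point $x$,
permanently, as soon as $D_{\widehat W}(x)>n_0/k$. An inner node has capacity
$k^2$ if all points under it are marked, and capacity $k$ otherwise. A new item
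is put at its leaf. While some inner node is below its capacity and has a
non-empty child, we move an item up from that child. The output is the final
$\widehat W$.

The rank error at $x$ is at most the number of items held by proper ancestors of
$x$. If $x$ is unmarked, this is at most $Hk=\eps n_0$. If $x$ is marked, then
$D_A(x)>n_0/k$ by~\ref{d1}, and the error is at most $Hk^2\le\eps k^2D_A(x)$.

Every non-empty node is a root or has a full parent, so we count the full inner
nodes. At most $n_0/k^2=Hb$ of them have only marked points. In a cell $c$, the
unmarked points form an initial segment; let $x_c$ be the last one. An inner node
with an unmarked point is either one of the at most $H$ ancestors of $x_c$, or
lies entirely below $x_c$. By~\ref{d3}, nodes of the latter kind hold at most
$n_0/k$ items in total, so at most $Hb$ of them are full.

Thus there are $\O(Hb)$ non-empty nodes. They form subtrees containing the roots,
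so their positions take $\O(Hb)$ bits. Their counts add up to at most $k^2Hb$. By
concavity of the logarithm, the counts take $\O(Hb\log2k)$ bits in a
self-delimiting code. This is $\O(b\log2k)$ words.

\paragraph{Streams of known length.}
Let $n$ be a known power of two. We obtain, in the same space, a multiset of $n$
points with rank error
\begin{equation}\label{eq:known}
\O\bigl(\eps(n+k^4D_A(x))\bigr).
\end{equation}
If $n\le n_0$, feed each item $n_0/n$ times to the structure above. Multiply the
resulting ranks by $n/n_0$ and round them to the nearest integer. As the true
ranks are integers, rounding at most doubles the error.

If $n>n_0$, cut the stream into $T$ blocks of length $\ell=n/T$. We replace each
block by $1/\eps$ points of weight $\eps\ell$, and feed the resulting $n_0$ points
to the structure above. To decide where a block is summarized accurately, we use
multiplicative weights~\cite{LW}. Each point of $X$ owns a segment, initially of
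length $1$, and the segments are laid end to end in the order of $X$.

At the start of a block $W$, let $p_c$ be the fraction of the total length owned
by cell $c$. Cut the portion owned by $c$ into $k$ equal \emph{parts}. A point
whose segment has a cut in its interior forms a \emph{bucket} by itself. The
points whose segments lie within one part also form a bucket. This gives at most
$2k$ buckets per cell. We count the items of $W$ in each bucket exactly. A bucket
of $c$ \emph{overflows} if it gets more than $q_c=p_c\ell/k^2$ items.

We run two summaries from Fact~\ref{f:gsw}, both with precision $\eps k$. The
first $\lfloor q_c\rfloor$ items of each bucket go to the first summary, and all
other items go to the second. The first receives at most $2\ell/k$ items, so its
error is at most $2\eps\ell$. Call $x$ \emph{bad} for the block if its bucket
overflows and has more than one point. If $x$ is not bad, the counters determine
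its rank among the items of the second summary exactly. So we have estimates
$r(x)$ of $R_W(x)$ with known error bounds $e(x)$, equal to $3\eps k\ell$ if $x$ is
bad and to $2\eps\ell$ otherwise. Round
$\max_{x'\le x}\max\{0,r(x')-e(x')\}$ down to a multiple of $\eps\ell$. This is the
rank function of $1/\eps$ points of weight $\eps\ell$, and its error is $\O(e(x))$.

We then update the segments in each cell $c$ that has an overflowing bucket. Let
$Y$ be its lowest overflowing bucket, and let $x_c$ be the first point of
$X\cap c$ after $Y$.
\begin{itemize}[nosep]
\item If $x_c$ exists and $D_W(x_c)\le\ell/k^3$, stretch all parts of $c$ by a
factor of $2$. The counters determine $D_W(x_c)$.
\item Otherwise, if $|Y|>1$, stretch the part containing $Y$ by a factor of $2$.
\end{itemize}
A cell of the first kind has more than $q_c$ items below $x_c$. By~\ref{d3},
these cells satisfy $\sum q_c\le\ell/k^3$, that is, $\sum p_c\le1/k$. So the total
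length grows by a factor of at most $1+2/k$ per block, and it never exceeds
$U(1+2/k)^{kH}\le2^{4H}$. Hence each segment is doubled at most $4H$ times.

If $x$ is bad for $W$, then either its segment is doubled, or
$D_W(x)\ge D_W(x_c)>\ell/k^3$. By~\ref{d1}, $x$ is therefore bad for at most
$4H+k^3D_A(x)/\ell$ blocks. Its total rank error is
\[
\O(\eps\ell)\cdot T+\O(\eps k\ell)\cdot\bigl(4H+k^3D_A(x)/\ell\bigr),
\]
which is within~\eqref{eq:known}. By~\ref{d2}, densities change by $\O(n/K)$. So
the error added by the structure for length $n_0$ is also
within~\eqref{eq:known}.

The counters and the two summaries take $\O(b)$ words, and they are reset after
each block. The segments are not stored. We only record which parts were
stretched, using $\O(TM\log2k)$ bits, which is $\O(b\log2k)$ words. Replaying this
record recovers the length of any cell and the endpoints of any segment, using
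numbers with $\O(T\log2k)$ bits.

\paragraph{Streams of unknown length.}
Run the last algorithm for lengths $1,2,4,\dots$ in turn. The run for $2^i$
receives the output of the previous run, followed by the next $2^{i-1}$ items of
the stream. At most two runs are stored at a time. At the end, pad the stream to
a power of two with copies of $\max X$, and delete equally many largest elements
from the output. Padding changes no rank or density at points of $X$, and the
deletion does not increase the error.

By~\eqref{eq:known}, the run for $2^i$ adds error $\O(\eps k^42^i)$ everywhere.
These bounds form a geometric series. So by~\ref{d2}, the input of this run has
density within $\O(2^i/k^6)$ of the density of the first $2^i$ items. Using
\eqref{eq:known} again, the run adds error
$\O(\eps(2^i+k^4\min\{2^i,D_A(x)\}))$ at $x$. The runs with $2^i\le n/k^4$
contribute $\O(\eps n)$ in total. The other $\O(\log2k)$ runs contribute
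$\O(\eps(n+k^5D_A(x)))$. This proves Lemma~\ref{lem:summary}(b). \qed

\subsubsection{Randomized Summary}

We shorten the stream by the method of~\cite{KLL}, and pass the result to the
forest of Section~\ref{sec:tree}. An item of integer weight $w$ is inserted as
$w$ copies, with contractions postponed until the last copy. This creates at most
one inner node, and it does not affect the accuracy analysis.

Let $P=\Theta(k^2\log\frac1{\eps\delta})$. Cut the stream into $P$ blocks of length
$1$, then $P$ blocks of length $2$, then $P$ blocks of length $4$, and so on.
Blocks of length $\ell\le b$ are passed on unchanged. For $\ell>b$, let
$r=\min\{\log b,\log(\ell/b)\}$. From each group of $\ell/(b2^r)$ consecutive items,
choose one uniformly at random and send it to level $r$. For $1\le i\le r$,
level $i$ is a buffer for $b2^{-\lfloor2i/3\rfloor}$ items of weight $\ell/(b2^i)$.
A full buffer is sorted and emptied. A fair coin decides whether its odd-numbered
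or its even-numbered items go to level $i-1$, with doubled weights. Items reaching
level $0$ enter the forest. When the stream ends, we also insert the contents of
the buffers, and a uniform sample from the unfinished group, weighted by the
length of that group. The buffers take $\O(b)$ words, and each block produces
$\O(b)$ weighted items.

Fix a half-line, and consider the total weight of the items in it. Each random
choice changes this weight by an amount with conditional mean zero. In one block,
level $i$ makes at most $2^{5i/3}$ choices, each with effect at most $\ell/(b2^i)$.
The sampling is either trivial or makes at most $b^2$ choices, each with effect at
most $\ell/b^2$. The squares of these bounds add up to $\O(\ell^2/b^2)$. Every block
with $\ell>1$ has $\ell\le2n/P$, so the sum over all blocks is
$\O(\eps^2k^2n^2/P)$. By Azuma's inequality, the total change exceeds $\eps n$ with
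probability at most $2\exp(-\Omega(P/k^2))$.

Take a union bound over the open and closed half-lines ending at the $1/\eps$
evenly spaced quantiles of $A$. By monotonicity, with probability at least
$1-\eps\delta$ all ranks change by $\O(\eps n)$. The output of the forest is then
close to $A$, by transitivity.

If the current block has length $\ell$, only $\O(b)$ inner nodes have age below
$\ell$, because they come from a constant number of blocks. All ages are at most
$2P\ell$. So the forest has $\O(b\log P)$ nodes, which proves
Lemma~\ref{lem:summary}(c). \qed

\subsection{Bin Packing and Quantile Summaries}\label{sec:lb}

Cormode and Vesel\'y~\cite[Section~3.2]{CV} reduce rank estimation to
\textsc{Bin Packing} as follows. Given $a_1,\dots,a_n$ and a query $q$, all in
$(\frac12,\frac23)$, present each $a_i$ twice, followed by $2n$ items of size $1-q$.
The optimum is $2n+|\{i:a_i>q\}|$. Using~\cite{CVlb}, they deduce that
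deterministic comparison-based algorithms must store
$\Omega(\frac1\eps\log\eps n)$ items, even if comparisons with fixed constants are
allowed. As $\OPT=\Theta(n)$ here, Theorem~\ref{thm:bp}(a) matches this bound. The
same reduction and a theorem of Wang show that Theorem~\ref{thm:bp}(b) is optimal.

\begin{theorem}
Let $\eps$ be sufficiently small and let $N,U\ge\eps^{-2}$. Suppose that a
deterministic one-pass algorithm achieves $\OPT\le\ALG\le(1+\eps)\OPT+\eps N$ on all
streams of at most $N$ multiples of $1/U$. Then it uses
$\Omega(\frac1\eps\log(NU))$ bits.
\end{theorem}

\begin{proof}
Let $n=\lfloor N/4\rfloor$ and $r=\lfloor1/(54\eps)\rfloor$. After at most $n$ numbers
$a_i$ have been presented, the memory state determines every rank within
$2\eps N\le9\eps n$. It thus determines the frequency of every value within
$n/(3r)$. Wang~\cite[Theorem~1.1]{Wang} proved that, for $r\ge2$ and $n\ge3r$,
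estimating all frequencies in a stream of length $n$ over $r$ symbols within
$n/(3(r-1))$ takes $\Omega(r\log(n/r))$ bits deterministically. This is
$\Omega(\frac1\eps\log N)$.

Next, choose $r$ multiples of $1/U$ in $(\frac12,\frac23)$, and repeat each of them
$\lfloor n/r\rfloor$ times. The estimated frequencies identify the chosen set. So
the algorithm needs at least
$\log\binom{\lfloor U/7\rfloor}{r}=\Omega(\frac1\eps\log U)$ bits.
\end{proof}

\subsection{Vector Bin Packing}

Replacing each $d$-dimensional vector by its largest coordinate gives a scalar
instance whose optimum lies between $\OPT$ and $d\cdot\OPT$~\cite[Section~3.3]{CV}.
Theorem~\ref{thm:bp} with precision $\eps/d$ thus gives an asymptotic
$(d+\eps)$-approximation for \textsc{Vector Bin Packing} with
$\O(\frac d\eps\log(2+\eps\OPT))$ words, or $\O(\frac d\eps)$ words over a bounded
universe. The bound in~\cite{CV} is $\O(\frac d\eps\log\frac d\eps\log\OPT)$.

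\section{Vector Scheduling}\label{sec:vs}

\paragraph{Algorithm description.}
Let $\gamma=c\eps^2/\log^4\frac{dm}\eps$ for a small constant $c>0$. We ignore zero
jobs and maintain the total load in each dimension. Each job $v$ independently
draws an integer $G_v\ge0$ with $\Pr[G_v\ge g]=2^{-g}$, and gets \emph{priority}
$2^{G_v}\|v\|_\infty$. We store the $\lceil20dm/\gamma\rceil$ jobs of highest
priority, together with their priorities. This takes $\O(d^2m/\gamma)$ words.

After the pass, choose units so that the largest total load in a dimension is
$m$. Let $g_v\ge0$ be the least integer with $2^{g_v}\|v\|_\infty\ge\gamma$. A job is
\emph{selected} if its priority is at least $\gamma$, which has probability
$2^{-g_v}\le\|v\|_\infty/\gamma$. The summary $I'$ consists of the vectors $2^{g_v}v$
for the selected jobs $v$. The expected number of selected jobs is at most
$dm/\gamma$, so with probability at least $\frac{19}{20}$ all of them are stored.

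Jobs with $g_v=0$ are \emph{big}, and they appear unchanged in $I'$. All other
jobs of $I$ and $I'$ are \emph{small}, and their coordinates are below $2\gamma$.

\paragraph{Properties of the input summary.}
Let $\Delta$ be the set of non-negative $m\times d$ matrices whose entries sum to
$1$. For $w\in\Delta$ with rows $w_1,\dots,w_m$, put
$F_v(w)=\min_i\langle w_i,v\rangle$. We will see that, up to a small error, the small
jobs affect the optimum only through the sum of their functions $F_v$. The next
lemma is used to show that sampling preserves this sum.

\begin{lemma}\label{lem:chain}
Let $u_1,\dots,u_n\in[0,\beta]^d$ satisfy $\sum_jF_{u_j}\le V$ on $\Delta$, and let
$\sigma_1,\dots,\sigma_n$ be independent uniform signs. Then
\[
\E\max_{w\in\Delta}\Bigl|\sum_j\sigma_jF_{u_j}(w)\Bigr|
=\O\bigl(\sqrt{\beta V}\,\log(dm)\log(2n)\bigr).
\]
\end{lemma}

\begin{proof}
View $w$ as a probability distribution, and let $\tilde w$ be the empirical
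distribution of $T$ independent samples from it. Fix $u=u_j$ and put $F=F_u(w)$.
Each $\langle\tilde w_i,u\rangle$ is an average of $T$ independent variables in
$[0,\beta]$ with mean at least $F$. For a row $i$ attaining the minimum, its variance
is at most $\beta F/T$. Hence $\E(F_u(\tilde w)-F)_+^2\le\beta F/T$. In the other
direction, the Chernoff bound and a union bound over the rows give
\[
\Pr[F_u(\tilde w)\le F-r]\le m\exp\bigl(-r^2T/(2\beta F)\bigr)\qquad(0<r\le F).
\]
Together, these bounds imply $\E(F_u(\tilde w)-F)^2=\O(\beta F\log m/T)$.

Write $\Phi(w)=(F_{u_j}(w))_{j\le n}$. Summing over $j$, we find an outcome $w^{(T)}$ of
$\tilde w$ with
\[
\|\Phi(w^{(T)})-\Phi(w)\|_2=\O\bigl(\sqrt{\beta V\log m/T}\bigr).
\]
As $w$ varies, $w^{(T)}$ takes at most $(dm)^T$ values. Moreover, $\Phi(w^{(1)})=0$,
because $w^{(1)}$ has a zero row. Let $T^*$ be the least power of two with
$T^*\ge n$. Then $\Phi(w)$ is the sum of the differences
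$\Phi(w^{(2T)})-\Phi(w^{(T)})$ over the powers of two $T<T^*$, plus the remainder
$\Phi(w)-\Phi(w^{(T^*)})$.

For $q\ge2$ vectors $z$ of length at most $r$, the expected maximum of
$|\langle\sigma,z\rangle|$ is $\O(r\sqrt{\log q})$. The difference for $T$ takes at most
$(dm)^{3T}$ values, so it contributes $\O(\sqrt{\beta V}\log(dm))$. The remainder
contributes $\O(\sqrt{\beta V\log m})$, by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vs}]
Let $\Psi$ and $\Psi'$ be the sums of $F_v$ over the small jobs of $I$ and $I'$,
respectively, and let $Z=\max_\Delta|\Psi-\Psi'|$. We have $\E\Psi'=\Psi$. Since
$F_v(w)\le\frac1m\sum_i\langle w_i,v\rangle$, we also have $\Psi\le1$, and so
$\Psi'\le1+Z$. Let $n'$ be the number of selected jobs. Apply the standard
symmetrization inequality, and then Lemma~\ref{lem:chain} conditionally on the
sample. This gives
\[
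\E Z\le\O\bigl(\sqrt\gamma\log(dm)\bigr)\cdot\E\bigl[\sqrt{1+Z}\,\ln(e+n')\bigr]
\le\O\Bigl(\sqrt\gamma\log(dm)\log\frac{dm}\gamma\Bigr)\sqrt{1+\E Z},
\]
where the second step uses the Cauchy--Schwarz inequality and the concavity of
$\ln^2(e+x)$. If $c$ is small enough, it follows that $\E Z\le\eps/20$. Thus
$Z\le\eps$ with probability at least $\frac{19}{20}$.

Let $\OPT^*$ denote the optimum when small jobs may be split among machines. Note
that $\OPT^*(I)\ge1$. Fix an assignment of the big jobs, with load matrix $L$. By
the minimax theorem, its best fractional completion in $I$ has makespan
$\max_{w\in\Delta}(\langle w,L\rangle+\Psi(w))$. The same holds for $I'$ with $\Psi'$.
The two instances have the same big jobs, so $|\OPT^*(I)-\OPT^*(I')|\le Z$.

Finally, take an optimal solution with split small jobs for either instance, and
put $\mu=\max\{1,\OPT^*\}$. Assign each small job independently at random, according
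to its fractions. By Bernstein's inequality, each of the $dm$ loads exceeds its
mean by more than $\eps\mu$ with probability at most
$\exp(-\eps^2/(6\gamma))<1/(dm)$. So both instances satisfy
$\OPT^*\le\OPT\le\OPT^*+\eps\mu$.

With probability at least $\frac9{10}$, the algorithm therefore outputs $I'$ and
$\OPT(I')=(1\pm\O(\eps))\OPT(I)$. Rescaling $\eps$ completes the proof.
\end{proof}

\end{document}
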